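\documentclass[12pt,oneside]{amsart}
\usepackage[british]{babel}
\usepackage[round]{natbib}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2.5cm,right=2.5cm]{geometry}

\newcommand{\Reals}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Dbar}{\overline{D}}
\newcommand{\ball}{\mathcal{B}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Prob}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\Rec}{\operatorname{Rec}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Evasion Sets, Local Geodesics and Shy Couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bramson, Burdzy and Kendall showed that reflected Brownian motion has no shy co-adapted coupling in a bounded CL domain, that is, in a suitably regular domain whose loops are uniformly well-contractible. We give a short proof under the same hypotheses. The limit points of a shy coupling form an \emph{evasion set}: a compact set of pairs of distinct points, in which each move of the first point can be answered by a move of the second that is no longer. A closest pair in this set generates an infinite local geodesic, and a Euclidean first variation estimate shows that a CL domain has none. The proof needs no $\mathrm{CAT}(\kappa)$ geometry, pursuit curves or weak convergence of processes. It also yields a winning strategy for the Lion in the Lion and Man problem.
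\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This article concerns the question of whether two reflected Brownian motions $X$ and $Y$ in a bounded Euclidean domain can be kept apart forever. A coupling of $X$ and $Y$ is \emph{shy} if, from some starting points,
\[
\Prob{\inf_{t\ge0}|X_t-Y_t|>0}\quad>\quad0\,.
\]
\citet[Theorem 5.5]{BBK14} showed that no co-adapted coupling is shy in a bounded \emph{CL domain}. Informally, this is a domain with exterior spheres and interior cones in which every loop can be shrunk to a point, losing length at a definite relative rate as it moves. Suitably regular star-shaped domains are examples. Our purpose is to give a simpler proof of this theorem. (Results of that paper are numbered here as in its arXiv version.)

The study of shy couplings began with \citet{BBC07}, who excluded them in strictly convex bounded planar domains with $C^2$ boundary. \citet{Kendall09} treated all bounded convex planar domains, and strictly convex ones in higher dimensions. \citet{BBK13} replaced convexity by the $\mathrm{CAT}(0)$ property, by relating shyness to the Lion and Man problem. In that game a Lion chases a Man inside the domain, both with speed at most one, and tries to come arbitrarily close to him.

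The proof for CL domains in \citet{BBK14}, which is the only one we know of, is built on \emph{simple pursuit}, in which the Lion always heads along the geodesic towards the Man. The domain is first shown to be $\mathrm{CAT}(\kappa)$. Results of \citet{ABG10} then supply pursuit curves, and extract an infinite local geodesic from an unsuccessful pursuit. Reshetnyak majorization and spherical geometry are used to exclude this geodesic. Finally, the coupled processes are given large drifts and shown to converge weakly to a chain of simple pursuits, and a second compactness argument makes the resulting probability bound uniform.

We keep the infinite local geodesic as the obstruction, but reach it without following any pursuit. Over a short time $h$, the probability that $X$ moves close to a chosen point at intrinsic distance $R$ is roughly $e^{-R^2/2h}$. This exceeds the probability that $Y$ moves appreciably further than $R$. Thus the first event sometimes occurs without the second, with a lower bound that involves only the marginal laws. It follows that the limit points of a shy coupling form an evasion set, and the triangle inequality turns an evasion set into an infinite local geodesic.

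Several of these ideas have earlier sources. The use of large deviations against shyness is due to \citet{BBC07}, and the short-time estimate is of the type found by \citet{Varadhan67}. \citet{BBC07} also suggested a connection with fixed points; an evasion set is the graph of a non-expansive set-valued map with no fixed point. It is also a metric version of the discriminating domains of differential game theory \citep{Cardaliaguet96}. Our treatment of it adapts the classical construction of an axis of an isometry from a point of least displacement \citep[Chapter II.6]{BH99}. For related work on pursuit, geodesic rays and fixed points in metric spaces, see \citet{Yufereva16} and \citet{LNP19}. The idea of testing the CL condition on a long geodesic, traversed out and back, comes from \citet{BBK14}.

Section \ref{sec:domains} contains the definitions and an estimate for the nearest-point projection. Section \ref{sec:geodesics} shows, in Theorem \ref{thm:no-geodesic}, that CL domains have no infinite local geodesics. It also deals with a point that the earlier argument passes over: the CL condition measures the distance between the \emph{images} of loops, and a loop that retraces itself may shrink without changing its image (see Remark \ref{rem:hausdorff}). Section \ref{sec:pursuit} treats evasion sets and recovers the capture of the Man in CL domains. Section \ref{sec:shy} proves the main result, Theorem \ref{thm:main}. Beyond textbook analysis and probability, we use only Schilder's theorem and Saisho's solution of the Skorokhod problem, both stated in Section \ref{sec:shy}.

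\section{Domains and loops}\label{sec:domains}

In this section, we recall the hypotheses of \citet{BBK14} and derive the one geometric consequence of them that will replace curvature comparison. Throughout, $D\subset\Reals^d$ is bounded, open and connected, $\ball(z,s)$ is the open Euclidean ball, and $\ell(\cdot)$ denotes Euclidean length.

\begin{defn}\label{def:ESIC}
The domain $D$ is an \emph{ESIC domain} if the following two conditions hold.
\begin{itemize}
\item[(a)] (Exterior spheres.) There is an $r>0$ such that, for each $z\in\partial D$, the set
$\{\nu:|\nu|=1,\ \ball(z+s\nu,s)\cap D=\emptyset\}$
is non-empty and is the same for all $s\in(0,r]$. We call this set $\NN_z$.
\item[(b)] (Interior cones.) There are $r_1>0$ and $\alpha\in(0,\pi/2]$ such that each $z\in\partial D$ has an open circular cone $C_z$, with vertex $0$ and half-angle $\alpha$, for which $(w+C_z)\cap\ball(z,r_1)\subset D$ whenever $w\in D\cap\ball(z,r_1)$.
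\end{itemize}
\end{defn}

From now on $D$ is an ESIC domain. Condition (a) gives
\begin{equation}\label{eq:normal}
\langle\nu,y-z\rangle\;\le\;\frac{|y-z|^2}{2r}\qquad\text{for } z\in\partial D,\ \nu\in\NN_z,\ y\in\Dbar.
\end{equation}
Write $\Delta(w)$ for the Euclidean distance from $w$ to $\Dbar$. The next lemma is standard for sets of positive reach (compare \citealp[Section 4]{Federer59}); we include its proof.

\begin{lem}\label{lem:projection}
\textup{(i)} Each $w$ with $\Delta(w)<r$ has a unique nearest point $\Pi(w)$ in $\Dbar$. If $w(\cdot)$ is a Lipschitz path in $\{\Delta<r\}$, defined on a compact interval, then $\Pi\circ w$ is Lipschitz and
\[
\ell(\Pi\circ w)\;\le\;\int\frac{|w'(t)|}{1-\Delta(w(t))/r}\,dt\,.
\]

\textup{(ii)} If $x,y\in\Dbar$, $|x-y|<r$ and $0\le\lambda\le1$, then $\Delta(x+\lambda(y-x))\le\lambda|x-y|^2/r$.
\end{lem}

\begin{proof}
Let $z$ be a nearest point to $w$. If $0<\Delta(w)<r$, then $(w-z)/\Delta(w)\in\NN_z$. Hence, whenever $\Delta(w)<r$,
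\begin{equation}\label{eq:nearest}
\langle w-z,y-z\rangle\;\le\;\frac{\Delta(w)}{2r}\,|y-z|^2\qquad\text{for }y\in\Dbar.
\end{equation}
Take a second such pair $\tilde w,\tilde z$, put $y=\tilde z$, and add the inequality with the roles exchanged. By the Cauchy--Schwarz inequality,
\[
\Big(1-\frac{\Delta(w)+\Delta(\tilde w)}{2r}\Big)|z-\tilde z|\;\le\;|w-\tilde w|\,,
\]
which proves (i). For (ii), let $w=x+\lambda(y-x)$, $z=\Pi(w)$ and $\Delta=\Delta(w)<r$. Averaging \eqref{eq:nearest} at $x$ and $y$, with weights $1-\lambda$ and $\lambda$, gives
\[
\Delta^2\;\le\;\frac{\Delta}{2r}\big(\Delta^2+\lambda(1-\lambda)|x-y|^2\big)\;\le\;\frac{\Delta^2}{2}+\frac{\Delta\lambda|x-y|^2}{2r}\,.\qedhere
\]
\end{proof}

The \emph{intrinsic distance} $\rho(x,y)$ is the infimum of the lengths of paths in $\Dbar$ from $x$ to $y$. Projecting a chord shows that $|x-y|\le\rho(x,y)\le2|x-y|$ when $|x-y|<r$. So $\rho$ is finite and induces the Euclidean topology on $\Dbar$, and shortest paths exist by the Arzel\`a--Ascoli theorem. (\citet{BBK14} use paths in $D$ and extend by continuity. The result is the same, since a path in $\Dbar$ splits into finitely many pieces, each of which is carried into $D$ by arbitrarily small translations along a cone axis.)

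A \emph{local geodesic} is a unit-speed path in $\Dbar$ that is a shortest path on some neighbourhood of each time. It is \emph{infinite} if it is defined on $[0,\infty)$. It may cross or retrace itself, and it may be periodic.

For loops $K$ and $Q$, let $d_H(K,Q)$ be the Hausdorff distance, with respect to $\rho$, between their images.

\begin{defn}\label{def:CL}
A rectifiable loop $K$ in $\Dbar$ is \emph{well-contractible with constant $c>0$} if there is a homotopy $(K_\eta)_{0\le\eta\le1}$ of rectifiable loops in $\Dbar$, each parametrized at constant speed by the same circle, such that $K_0=K$, $K_1$ is constant, and
\begin{equation}\label{eq:CL}
\ell(K_\zeta)-\ell(K_\eta)\;\ge\;c\,d_H(K_\zeta,K_\eta)\,\ell(K_\zeta)\qquad\text{for }0\le\zeta<\eta\le1.
\end{equation}
An ESIC domain is a \emph{CL domain} if all rectifiable loops in $\Dbar$ are well-contractible with a common constant $c$.
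\end{defn}

\section{Local geodesics in CL domains}\label{sec:geodesics}

The goal of this section is Theorem \ref{thm:no-geodesic}, which excludes infinite local geodesics from CL domains. From such a geodesic we will construct arbitrarily long loops that lose at most about $4\eps$ of their length when their images move by $\eps$. The loops will be of the following kind.

\begin{defn}\label{def:taut}
Let $K:\TT\to\Dbar$ be a unit-speed loop, where $\TT=\Reals/L\mathbb{Z}$. A time $t$ is \emph{plain} if $K$ maps every neighbourhood of $t$ onto a neighbourhood of $K(t)$ in $K(\TT)$. The loop is \emph{taut} if there is a set $\Theta\subset\TT$ of \emph{tips} such that:
\begin{itemize}
\item[(a)] either $\Theta$ is empty and $K$ is a closed local geodesic, or $\Theta$ consists of two times and $K$ is a local geodesic on each of the two closed arcs between them;
\item[(b)] each tip $t$ is the only time at which $K$ visits $K(t)$;
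\item[(c)] the plain times are dense in $\TT$.
\end{itemize}
\end{defn}

\begin{lem}\label{lem:taut}
If $\Dbar$ contains an infinite local geodesic $\gamma$, then it contains arbitrarily long taut loops.
\end{lem}

\begin{proof}
Say that distinct times $s,t>0$ \emph{overlap}, with sign $\sigma=\pm1$, if $\gamma(s+u)=\gamma(t+\sigma u)$ for all small $|u|$.

We may assume that $\gamma$ is periodic or has no overlaps. Indeed, if $s<t$ overlap with sign $+1$, then $\gamma|_{[s,t]}$ is a closed local geodesic. If $s<t<s'<t'$ and both pairs $s,t$ and $s',t'$ overlap with sign $-1$, then we obtain a closed local geodesic by following $\gamma$ forwards from $s$ to $t'$ and then backwards from $s'$ to $t$. In these two cases we replace $\gamma$ by the closed geodesic, traversed repeatedly. In the remaining case, deleting an initial segment of $\gamma$ removes all overlaps.

Cover $[0,\infty)$ by countably many compact intervals $J$ on which $\gamma$ is a shortest path. The sets $\gamma^{-1}(\gamma(J))$ are closed, so their boundaries are nowhere dense. By Baire's theorem, the set $G$ of positive times lying in none of these boundaries is dense. We claim that
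\begin{equation}\label{eq:overlap}
\text{if $t\in G$, $s\ne t$ and $\gamma(s)=\gamma(t)$, then $s$ and $t$ overlap.}
\end{equation}
To see this, choose $J$ containing $s$. Then $t$ is interior to $\gamma^{-1}(\gamma(J))$, so $(\gamma|_J)^{-1}\circ\gamma$ maps an interval around $t$ isometrically into $J$, taking $t$ to $s$. This proves the claim.

Suppose that $t\in G$ and that $\gamma(s_k)\to\gamma(t)$ for a bounded sequence $(s_k)$. Along a subsequence $s_k\to s$, where $s$ equals or overlaps $t$. Along this subsequence we can therefore write $\gamma(s_k)=\gamma(t_k)$ with $t_k\to t$. This verifies (c) for both of the loops below.

If $\gamma$ is periodic, let $K$ consist of many periods, with no tips. If $\gamma$ has no overlaps, choose $a<b$ in $G$ with $b-a$ large, and let $K$ follow $\gamma$ from $a$ to $b$ and back. The two turning times are the tips, and (b) follows from \eqref{eq:overlap}.
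\end{proof}

We next bound the first variation of length. The local form \eqref{eq:local} of the bound is linear in a cut-off function, so it can be summed over a loop of any length.

\begin{lem}\label{lem:variation}
Let $K$ be a taut loop and let $V:\TT\to\Reals^d$ be Lipschitz, with $|V|<r$ and $K+V\in\Dbar$ everywhere. Then
\[
\int_\TT\langle K',V'\rangle\;\ge\;-2\sum_{t\in\Theta}|V(t)|-\frac1{r^2}\int_\TT|V|^2\,.
\]
\end{lem}

\begin{proof}
Let $\phi:\TT\to[0,1]$ be Lipschitz and supported in a closed arc $I$ on which $K$ is a shortest path. For $0\le\lambda\le1$, the path $\Pi(K+\lambda\phi V)$ on $I$ has the same end-points as $K|_I$. Lemma \ref{lem:projection} therefore gives
\[
|I|\;\le\;\int_I\frac{|K'+\lambda(\phi V)'|}{1-\lambda\phi|V|^2/r^2}\,,
\]
with equality at $\lambda=0$. Taking the right derivative there, we obtain
\begin{equation}\label{eq:local}
\int_\TT\langle K',(\phi V)'\rangle+\frac1{r^2}\int_\TT\phi|V|^2\;\ge\;0\,.
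\end{equation}
By a partition of unity, \eqref{eq:local} holds for every Lipschitz $\phi:\TT\to[0,1]$ vanishing on $\Theta$. If there are no tips, take $\phi=1$. Otherwise take $\phi(t)=\min\{1,k\operatorname{dist}(t,\Theta)\}$ and let $k\to\infty$, noting that $\int|\phi'||V|\to2\sum_{t\in\Theta}|V(t)|$.
\end{proof}

\begin{prop}\label{prop:constant}
If a taut loop $K$ of length $L$ is well-contractible with constant $c$, then $cL\le4$.
\end{prop}

\begin{proof}
Suppose that $cL>4$, and let $K_\eta:\TT\to\Dbar$ be as in Definition \ref{def:CL}. By compactness there is a largest $\zeta$ for which $K_\zeta$ is a \emph{rotation} $K(\cdot+\theta)$ of $K$, and $\zeta<1$. After rotating the parameter, we may assume that $K_\zeta=K$. For $\eta>\zeta$, write $Q=K_\eta$ and $\eps=d_H(K,Q)$; we allow $\eps=0$. All limits below are taken as $\eta\downarrow\zeta$, and implied constants do not depend on $\eta$. We have $Q\to K$ uniformly, $\eps\to0$ and, by \eqref{eq:CL},
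\begin{equation}\label{eq:loss}
\ell(Q)-L\;\le\;-cL\eps\,.
\end{equation}

We first match the parametrizations at finitely many times. Fix $h\in(0,r/3)$ such that $K$ is a shortest path on each arc of length at most $h$ with no tip in its interior. Fix times $t_1,\dots,t_n$ in cyclic order, with gaps less than $h$, consisting of the tips and some plain times. There are $s_i\to t_i$ and $u_i\to t_i$, with $u_i=t_i$ at the tips, such that
\begin{equation}\label{eq:match}
\rho(Q(s_i),K(u_i))\;\le\;\eps\,.
\end{equation}
At a tip, choose any $Q(s_i)$ within $\eps$ of $K(t_i)$; then $K(s_i)\to K(t_i)$, so $s_i\to t_i$ by Definition \ref{def:taut}(b). At the other times, put $s_i=t_i$ and choose a point of $K(\TT)$ within $\eps$ of $Q(t_i)$. This point tends to $K(t_i)$, and $t_i$ is plain, so the point can be written as $K(u_i)$ with $u_i\to t_i$.

Take $\eta$ close to $\zeta$. The arcs $I_i=[u_i,u_{i+1}]$, indexed cyclically, then have lengths less than $h$ and bounded away from $0$, and $K$ is a shortest path on each. Let $\psi$ be the homeomorphism of $\TT$ that maps each $I_i$ linearly onto $[s_i,s_{i+1}]$, and put $V=Q\circ\psi-K$. Then $V\to0$ uniformly and $|V(u_i)|\le\eps$.

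We now estimate $\ell(Q)$ from below. The speed $v$ of $Q\circ\psi$ has a constant value $v_i$ on $I_i$. By \eqref{eq:match}, each of the $n$ numbers $(v_i-1)|I_i|$ is at least $-2\eps$. Their sum is $\ell(Q)-L\le0$, so each has absolute value at most $2n\eps$. Hence
\begin{equation}\label{eq:speed}
\int_\TT(v-1)^2\;=\;O(\eps^2)\,.
\end{equation}
On $I_i$ the Cauchy--Schwarz inequality gives $|V|^2\le2\eps^2+2h\int_{I_i}|V'|^2$. Since $2h^2<r^2/4$,
\begin{equation}\label{eq:poincare}
\frac1{r^2}\int_\TT|V|^2\;\le\;O(\eps^2)+\frac14\int_\TT|V'|^2\,.
\end{equation}
Expanding $v^2=|K'+V'|^2$ gives the identity
\[
v-1\;=\;\langle K',V'\rangle+\tfrac12|V'|^2-\tfrac12(v-1)^2\,.
\]
Integrate it, and apply Lemma \ref{lem:variation}, \eqref{eq:speed} and \eqref{eq:poincare}, to obtain
\[
\ell(Q)-L\;\ge\;-4\eps+\frac14\int_\TT|V'|^2-O(\eps^2)\,.
\]
Together with \eqref{eq:loss}, this yields $(cL-4)\eps+\frac14\int|V'|^2\le O(\eps^2)$. For $\eta$ close to $\zeta$, it follows that $\eps=0$, and then that $V=0$. Thus $Q\circ\psi=K$. Both $Q$ and $K$ have constant speed, so $Q$ is a rotation of $K$. This contradicts the choice of $\zeta$.
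\end{proof}

\begin{thm}\label{thm:no-geodesic}
If $D$ is a CL domain, then $\Dbar$ contains no infinite local geodesic.
\end{thm}

\begin{proof}
Otherwise Lemma \ref{lem:taut} provides a taut loop of length greater than $4/c$, contrary to Proposition \ref{prop:constant}.
\end{proof}

\begin{rem}\label{rem:hausdorff}
Proposition \ref{prop:constant} takes the place of \citet[Proposition 4.5]{BBK14}, which asserts a bound on $cL$ for all geodesic loops with a given number of breaks. The estimate proved there concerns the uniform distance between parametrized loops. With $d_H$, some restriction such as Definition \ref{def:taut}(b) is necessary. In a planar annulus of inner radius $1$, consider the loop that runs $m$ times round the inner circle and back, and contract it by withdrawing the far turning point. As the outward journey shortens from length $A$ to length $A'$, the image moves by at most $(\min\{A,2\pi\}-A')^+\le2\pi(1-A'/A)$. So this loop is well-contractible with constant $1/(2\pi)$ for every $m$.
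\end{rem}

\section{Pursuit and evasion}\label{sec:pursuit}

In this section, we show that evasion requires an infinite local geodesic. Only Proposition \ref{prop:axis} is needed for shy couplings. In the following definition, $x$ should be thought of as the position of the Lion and $y$ as that of the Man.

\begin{defn}\label{def:evasion}
An \emph{evasion set} is a non-empty compact set $S\subset\Dbar\times\Dbar$, disjoint from the diagonal, such that for all $(x,y)\in S$ and $x'\in\Dbar$ there is a $y'$ with
\begin{equation}\label{eq:answer}
(x',y')\in S\qquad\text{and}\qquad\rho(y,y')\le\rho(x,x')\,.
\end{equation}
\end{defn}

\begin{prop}\label{prop:axis}
If there is an evasion set $S$, then $\Dbar$ contains an infinite local geodesic.
\end{prop}

\begin{proof}
Let $2a>0$ be the minimum of $\rho$ on $S$, attained at $(z_0,z_2)$, and let $z_1$ be the midpoint of a shortest path from $z_0$ to $z_2$. Given $(z_{k-1},z_{k+1})\in S$, apply \eqref{eq:answer} with $x'=z_k$ to find $z_{k+2}$ such that
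\[
(z_k,z_{k+2})\in S\qquad\text{and}\qquad\rho(z_{k+1},z_{k+2})\le\rho(z_{k-1},z_k)\,.
\]
For every $k$, we have $\rho(z_k,z_{k+1})\le a$ by induction, and $\rho(z_k,z_{k+2})\ge2a$ by minimality. So equality holds in both. Join each $z_k$ to $z_{k+1}$ by a shortest path. Any two consecutive pieces then form a shortest path, so their concatenation is an infinite local geodesic.
\end{proof}

In this proof the Lion walks in the Man's footsteps. The same device gives a winning strategy in continuous time. The paths $x(\cdot)$ of the Lion and $y(\cdot)$ of the Man are $1$-Lipschitz maps from $[0,\infty)$ to $(\Dbar,\rho)$, and a \emph{strategy} for the Lion determines $x|_{[0,t]}$ from $y|_{[0,t]}$, for each $t$.

\begin{thm}\label{thm:capture}
Suppose that $\Dbar$ contains no infinite local geodesic, as is the case when $D$ is a CL domain. From any initial positions, the Lion has a strategy for which $\rho(x(t),y(t))\to0$, whatever the path of the Man.
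\end{thm}

\begin{proof}
Fix $a>0$. There is an integer $N$ such that every $1$-Lipschitz path $y$ satisfies $\rho(y(t),y(t+a))\le a-1/N$ for some $t\in[0,N]$. Otherwise the Arzel\`a--Ascoli theorem would give a $1$-Lipschitz path with $\rho(y(t),y(t+a))=a$ for all $t\ge0$, and this is an infinite local geodesic.

Suppose that a round of the chase starts at time $t_0$, with the players at distance $b\ge a$. The Lion takes a shortest path to $y(t_0)$ and then follows the Man's track, so that $x(t+b)=y(t)$ for $t\ge t_0$. The distance between the players never exceeds $b$, and by time $t_0+N+b$ it has dropped to $b-1/N$. A new round starts when it first does so. After finitely many rounds the distance is less than $a$. Now replace $a$ by $a/2$, and continue. If the distance reaches $0$ in finite time, the Lion stays with the Man from then on.
\end{proof}

\begin{rem}
This recovers the capture assertion of \citet[Theorem 4.6]{BBK14}. That theorem also states that simple pursuit succeeds when the players start close together. The statement is deduced there from the absence of infinite local geodesics, using \citet{ABG10}, and the deduction can be applied to Theorem \ref{thm:no-geodesic}. We will not need it.
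\end{rem}

\section{Shy couplings}\label{sec:shy}

We now show that a shy coupling produces an evasion set, and deduce Theorem \ref{thm:main}. We begin with the two results that we quote.

The first is \citet[Theorem 4.1]{Saisho87}, which underlies the definition of reflected Brownian motion in an ESIC domain. For $x\in\Dbar$ and a continuous path $w$ in $\Reals^d$ with $w(0)=0$, there is a unique continuous path $\xi$ in $\Dbar$ of the form
\begin{equation}\label{eq:skorokhod}
\xi(t)\;=\;x+w(t)-\int_0^t\nu(u)\,d\Lambda(u)\,,
\end{equation}
where $\Lambda$ is continuous and non-decreasing, and where $\xi(u)\in\partial D$ and $\nu(u)\in\NN_{\xi(u)}$ for $d\Lambda$-almost every $u$. Moreover, $\xi$ depends continuously on $(x,w)$. Let $\mathcal{C}$ be the space of such paths $w$ on $[0,1]$, with the uniform norm, and write $\Phi(x,w)=\xi(1)$. Thus $\Phi:\Dbar\times\mathcal{C}\to\Dbar$ is continuous.

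The second is Schilder's theorem \citep[Theorem 5.2.3]{DZ98}. Put $\mathcal{E}(w)=\frac12\int_0^1|w'|^2$ if $w\in\mathcal{C}$ is absolutely continuous, and $\mathcal{E}(w)=\infty$ otherwise. If $B$ is a standard Brownian motion, $O\subset\mathcal{C}$ is open and $F\subset\mathcal{C}$ is closed, then
\[
\liminf_{h\downarrow0}h\log\Prob{\sqrt h\,B\in O}\ge-\inf_O\mathcal{E}\,,\qquad
\limsup_{h\downarrow0}h\log\Prob{\sqrt h\,B\in F}\le-\inf_F\mathcal{E}\,.
\]

Reflected Brownian motion is the solution of \eqref{eq:skorokhod} with $w=B$. By scaling, its transition kernel $P_h(x,\cdot)$ is the law of $\Phi(x,\sqrt h\,B)$. A \emph{co-adapted coupling} is a pair of continuous processes $X$, $Y$ in $\Dbar$, adapted to a filtration $(\FF_t)$, such that
\begin{equation}\label{eq:coadapted}
\Prob{X_{t+h}\in\cdot\mid\FF_t}=P_h(X_t,\cdot)\,,\qquad
\Prob{Y_{t+h}\in\cdot\mid\FF_t}=P_h(Y_t,\cdot)
\end{equation}
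for all $t\ge0$ and $h>0$. The couplings of \citet{BBK14} are driven by two $(\FF_t)$-Brownian motions, and they satisfy \eqref{eq:coadapted} by uniqueness in \eqref{eq:skorokhod}.

\begin{prop}\label{prop:limit-set}
If some co-adapted coupling in the ESIC domain $D$ satisfies $\liminf_{t\to\infty}|X_t-Y_t|>0$ with positive probability, then there is an evasion set.
\end{prop}

\begin{thm}\label{thm:main}
Let $D$ be a bounded CL domain or, more generally, a bounded ESIC domain whose closure contains no infinite local geodesic. Then every co-adapted coupling of reflected Brownian motions in $D$ satisfies
\[
\liminf_{t\to\infty}|X_t-Y_t|\;=\;0\qquad\text{almost surely.}
\]
In particular, no co-adapted coupling is shy.
\end{thm}

The proofs use two lemmas about a single reflected path. The first says that reflection does not increase the distance travelled.

\begin{lem}\label{lem:length}
For $x\in\Dbar$ and $w\in\mathcal{C}$, we have $\rho(x,\Phi(x,w))^2\le2\mathcal{E}(w)$.
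\end{lem}

\begin{proof}
We may assume that $w$ is absolutely continuous, so that $\xi$ has bounded variation. Fix $s$ and $\beta>0$, and let $f(u)=(\beta+|\xi(u)-\xi(s)|^2)^{1/2}$ for $u\ge s$. By the chain rule and \eqref{eq:normal},
\[
df\;=\;\frac1f\,\big\langle\xi(u)-\xi(s),\,w'\,du-\nu\,d\Lambda\big\rangle\;\le\;|w'|\,du+\frac{f}{2r}\,d\Lambda\,.
\]
Applying Gronwall's inequality and letting $\beta\downarrow0$, we find that
\[
|\xi(t)-\xi(s)|\;\le\;e^{(\Lambda(t)-\Lambda(s))/2r}\int_s^t|w'|\qquad\text{for }s<t.
\]
Since $\Lambda$ is continuous, summing over fine partitions of $[0,1]$ gives $\ell(\xi)\le\int_0^1|w'|\le\sqrt{2\mathcal{E}(w)}$.
\end{proof}

\begin{lem}\label{lem:step}
Let $x,x'\in\Dbar$, $R=\rho(x,x')$ and $\delta>0$. There are $h,p>0$ and an open neighbourhood $U_0$ of $x$ in $\Dbar$ such that, for all $u\in U_0$ and $v\in\Dbar$,
\[
P_h\big(u,\{z:\rho(z,x')<\delta\}\big)-P_h\big(v,\{z:\rho(z,v)\ge R+\delta\}\big)\;\ge\;p\,.
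\]
\end{lem}

\begin{proof}
Choose $w_0\in\mathcal{C}$ so that $x+w_0$ is a constant-speed shortest path from $x$ to $x'$. This path needs no reflection, so $\Phi(x,w_0)=x'$; also $\mathcal{E}(w_0)=R^2/2$. By continuity, there are open neighbourhoods $U_0$ of $x$ and $O$ of $w_0$ with $\rho(\Phi(u,w),x')<\delta$ on $U_0\times O$. The set
\[
F\;=\;\{w\in\mathcal{C}:\rho(v,\Phi(v,w))\ge R+\delta\text{ for some }v\in\Dbar\}
\]
is closed because $\Dbar$ is compact, and $\mathcal{E}\ge(R+\delta)^2/2$ on $F$ by Lemma \ref{lem:length}. The difference in the statement is at least $p=\mathbb{P}[\sqrt h\,B\in O]-\mathbb{P}[\sqrt h\,B\in F]$. By Schilder's theorem, $p>0$ for small $h$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:limit-set}]
Write $Z=(X,Y)$, and choose $\eps>0$ so that the event $E=\{\liminf_{t\to\infty}|X_t-Y_t|>\eps\}$ has positive probability. For a relatively open set $W\subset\Dbar\times\Dbar$, let $\Rec(W)$ be the event that $Z$ visits $W$ at arbitrarily large times. Call $W$ \emph{negligible} if $\Prob{E\cap\Rec(W)}=0$, and let $S$ be the complement of the union of all negligible sets.

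The set $S$ is compact. It misses the diagonal, because $\{(u,v):|u-v|<\eps\}$ is negligible. Finite unions of negligible sets are negligible; by compactness, so is every open set whose closure misses $S$. Since $\Dbar\times\Dbar$ is not negligible, $S$ is non-empty.

Suppose that \eqref{eq:answer} has no solution $y'$ for some $(x,y)\in S$ and $x'\in\Dbar$, and put $R=\rho(x,x')$. For small $\delta>0$, the closure of
\[
W\;=\;\{(u,v):\rho(u,x')<\delta,\ \rho(v,y)<R+2\delta\}
\]
then misses $S$, so $W$ is negligible. Take $h$, $p$ and $U_0$ from Lemma \ref{lem:step}, and let $U=U_0\times\{v:\rho(v,y)<\delta\}$. On the event $\{Z_t\in U\}$, \eqref{eq:coadapted} gives
\begin{equation}\label{eq:step}
\begin{split}
\Prob{Z_{t+h}\in W\mid\FF_t}\;&\ge\;\Prob{\rho(X_{t+h},x')<\delta\mid\FF_t}\\
&\qquad-\Prob{\rho(Y_{t+h},Y_t)\ge R+\delta\mid\FF_t}\;\ge\;p\,.
\end{split}
\end{equation}

For an integer $m$, let $A_m$ be the event that $Z$ visits $W$ after time $m$. By L\'evy's zero--one law, $\Prob{A_m\mid\FF_t}\to\mathbf{1}_{A_m}$ almost surely as $t\to\infty$ through the rationals. Since $U$ is open and $Z$ is continuous, on $\Rec(U)$ there are arbitrarily large rational $t$ with $Z_t\in U$. By \eqref{eq:step}, the limit is therefore at least $p$ almost everywhere on $\Rec(U)$. So, up to a null set,
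\[
\Rec(U)\;\subset\;\bigcap_m A_m\;=\;\Rec(W)\,.
\]
Hence $U$ is negligible, which is impossible because $(x,y)\in U\cap S$. Thus $S$ is an evasion set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If the conclusion failed, Proposition \ref{prop:limit-set} would give an evasion set, and Proposition \ref{prop:axis} would give an infinite local geodesic in $\Dbar$. For CL domains this is excluded by Theorem \ref{thm:no-geodesic}, and otherwise it is excluded by hypothesis.
\end{proof}

\end{document}
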